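\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\medskip}
\title{Disjoint paths in digraphs with a forbidden induced subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a graph $H$. If the underlying graph of a digraph has no induced copy of $H$, can we decide in polynomial time whether $k$ given pairs of vertices are joined by vertex-disjoint directed paths? We answer this for every $H$, except when one component of $H$ is a path with five or six vertices and all the others have at most two vertices. If $H$ is an induced subgraph of $P_4+dP_2$ for some $d$, there is a polynomial-time algorithm for every fixed $k$. In all the other cases covered, the problem is NP-complete for $k=2$; in particular this is so when $H$ consists of two three-vertex paths. We also show that the problem is NP-complete for $k=4$ when the underlying graph is chordal.
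\end{abstract}

\section{Introduction}

A {\em linkage} in a digraph $G$ is a sequence of pairwise vertex-disjoint directed paths. In the {\em $k$ vertex-disjoint paths problem} we are given $G$ and vertices $s_1,t_1,\ldots,s_k,t_k$, and we ask for a linkage whose $i$th member runs from $s_i$ to $t_i$. The undirected problem is polynomial for fixed $k$~\cite{RS}, but Fortune, Hopcroft and Wyllie~\cite{FHW} proved that the directed problem is NP-complete when $k=2$. For which digraphs is it tractable?

One source of tractability is density. For semicomplete digraphs, in which every two vertices are adjacent, Bang-Jensen and Thomassen~\cite{BT} solved the case $k=2$. Chudnovsky, Scott and Seymour~\cite{CSS1} solved every fixed $k$, and their algorithm also applies when the underlying graph is complete multipartite. In~\cite{CSS2} they treated digraphs given with a partition into boundedly many semicomplete parts. Further classes, built from these by decomposition, were treated in~\cite{BCM}. The case of bounded stability number is raised in~\cite{CSS1,CSS2} and listed as open in~\cite{GLS}. The case of split digraphs is listed as open in~\cite{CBYZ}, even for $k=2$.

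Most of these classes are defined by forbidding induced subgraphs of the underlying graph, and our aim is to locate the limit of such results. Digraphs are finite, with no loops or parallel edges, though $uv$ and $vu$ may both be edges. Paths and walks in digraphs are directed. Two sets of vertices are {\em anticomplete} if they are disjoint and no edge joins them in either direction. A digraph is {\em $H$-free} if its underlying simple graph has no induced subgraph isomorphic to $H$. We write $P_t$ for the $t$-vertex undirected path, $+$ for disjoint union, and $dH$ for $d$ disjoint copies of $H$. We shall prove:

\begin{thm}\label{main}
Let $H$ be a graph.
\begin{itemize}
\item If $H$ is an induced subgraph of $P_4+dP_2$ for some $d$, then for every fixed $k$, the $k$ vertex-disjoint paths problem is solvable in polynomial time in $H$-free digraphs.
\item If there is no $d$ such that $H$ is an induced subgraph of $P_6+dP_2$, then the two vertex-disjoint paths problem is NP-complete in $H$-free digraphs.
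\end{itemize}
\end{thm}

This is not quite a complete classification. It leaves the graphs $H$ with one component $P_5$ or $P_6$ and all other components $P_1$ or $P_2$, and we have not been able to decide these. The heart of the second assertion is the following.

\begin{thm}\label{hard}
The two vertex-disjoint paths problem is NP-complete in $2P_3$-free digraphs, and hence in $P_7$-free digraphs, even if directed cycles of length two are excluded.
\end{thm}

The first assertion follows from:

\begin{thm}\label{alg}
For all $d,k\ge1$ there is an algorithm as follows:
\begin{itemize}
\item{\bf Input:} A $(P_4+dP_2)$-free digraph $G$, and vertices $s_1,t_1,\ldots,s_k,t_k$.
\item{\bf Output:} A linkage joining each $s_i$ to $t_i$ with as few vertices as possible, or the information that there is none.
\item{\bf Running time:} $O(|V(G)|^t)$, where $t$ depends only on $d,k$.
\end{itemize}
\end{thm}

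This covers all digraphs whose underlying graph is a cograph, or has no large induced matching. The latter include split digraphs and digraphs of bounded stability number. Unlike the algorithm of~\cite{CSS1}, ours does not control the lengths of the individual paths.

Bounding the stability number means excluding many pairwise anticomplete copies of $P_1$. For exclusions of this kind, \ref{main} gives the full answer:

\begin{thm}
Let $F$ be a connected graph. If $F$ has at most two vertices, the $k$ vertex-disjoint paths problem is polynomial in $dF$-free digraphs for all fixed $d,k$. Otherwise it is NP-complete for $d=k=2$.
\end{thm}

One might also hope to pass from complete and split graphs to chordal graphs, but that is ruled out too:

\begin{thm}\label{chordal}
The four vertex-disjoint paths problem is NP-complete in digraphs whose underlying graph is chordal.
\end{thm}

The algorithm works as follows. We show that a minimum linkage can be taken apart by moving inwards from both ends of its paths. The resulting pieces can be separated from the rest of the linkage by sets from a family of polynomial size, and we reassemble them by dynamic programming.

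Several ideas are borrowed. The reductions adapt the switches of~\cite{FHW}. Recognising part of a minimum linkage through the neighbourhoods of a few vertices comes from~\cite{CSS1,CSS2}. Working from both ends was suggested by an example of Fomin and Pilipczuk~\cite{FP}. Our control of boundaries follows the construction of directed tree-decompositions in~\cite{JRST}. Using a lexicographically least solution with a family of containers is the method of Abrishami, Chudnovsky, Pilipczuk, Rz\c{a}\.zewski and Seymour~\cite{ACPRS}.

\section{Switches}

Satisfiability is NP-complete for CNF formulae in which each variable occurs twice positively and once negatively. (As in~\cite{Tovey}, replace the occurrences of a variable by new variables tied together by a cycle of implications, and negate variables where necessary.) Let $\Phi$ be such a formula, with occurrences numbered $1,\ldots,m$.

Make {\em slots} $1,\ldots,r$, one for each variable and one for each clause. Each occurrence has two {\em wires}, one in the slot of its variable and one in the slot of its clause; we call them {\em partners}. For a wire $e$, let $i(e)$ be its occurrence, $j(e)$ its slot, and $\bar e$ its partner. In a clause slot, every wire is both an {\em entry} and an {\em exit}. In a variable slot, the wire of the negative occurrence is both; of the other two, one is only an entry and one is only an exit. A set of wires is {\em good} if it contains an entry and an exit from each slot, and contains no two partners.

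\begin{thm}\label{good}
$\Phi$ is satisfiable if and only if there is a good set of wires.
\end{thm}
\Proof Given a satisfying assignment, take the variable wires of the false occurrences and the clause wires of the true ones. Conversely, given a good set, make a variable true when the variable wire of its negative occurrence is in the set. Then the set contains the variable wire of every false occurrence, and so its clause wires belong to true occurrences.\bbox

\noindent{\bf Proof of \ref{hard}.}\ \ Take vertices $c_e,u_e,v_e$ for each wire $e$, and a set $K$ of further vertices, ordered as
$$x_1,\ldots,x_{m+1},\ z_r,\ldots,z_0,\ y_{m+1},\ldots,y_1.$$
Join each vertex of $K$ to all later ones, but replace the edge $z_0y_{m+1}$ by $y_{m+1}z_0$. For each wire $e$, with $i=i(e)$ and $j=j(e)$, add:
\begin{itemize}
\item the paths $y_ic_eu_ey_{i+1}$ and $x_{i+1}v_ec_{\bar e}x_i$, and the edge $u_ev_e$;
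\item $z_{j-1}u_e$ if $e$ is an entry, and $v_ez_j$ if $e$ is an exit;
\item $v_eu_f$ for each wire $f\ne e$ such that $j(f)\le j$ or $f=\bar e$;
\item $x_hu_e$ and $v_ey_h$ for all $h$; and $z_hu_e$ for $h\ge j$, and $v_ez_h$ for $h<j$.
\end{itemize}
The resulting digraph $G$ has no directed cycle of length two.

\claim{1}{$G$ is $2P_3$-free.}

The vertices $v_e,u_f$ are adjacent whenever $j(f)\le j(e)$; call the edge between them {\em long}. No two long edges are anticomplete, and each vertex of $K$ has a neighbour on each long edge. The triangles $\{v_{\bar e},c_e,u_e\}$ partition $V(G)\setminus K$, and each edge of $G\setminus K$ is long or lies in one of them. So every induced $P_3$ contains a long edge or a vertex of $K$, and no two such paths are anticomplete. This proves (1).

\claim{2}{There are disjoint paths $Q$ from $y_1$ to $z_r$ and $R$ from $x_{m+1}$ to $x_1$ if and only if there is a good set of wires.}

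Given a good set, choose for each $i$ a wire $e$ with $i(e)=i$ outside the set. Let $Q$ use $y_ic_eu_ey_{i+1}$, and let $R$ use $x_{i+1}v_ec_{\bar e}x_i$. Then $Q$ can continue to $z_0$, and cross each slot using an entry and an exit from the good set.

Conversely, let $Q,R$ exist. Suppose inductively that $i\le m$, that $y_1,\ldots,y_i$ lie in order on $Q$, and that $x_i,\ldots,x_1$ lie in order on $R$. The successor of $y_i$ must be $c_e$ for some $e$ with $i(e)=i$, and then the predecessor of $x_i$ must be $c_{\bar e}$. The out-neighbours of $c_e$ are $u_e,x_i$, so $Q$ continues to $u_e$. The in-neighbours of $c_{\bar e}$ are $v_e,y_i$, so $R$ comes from $v_e$. Now $u_e$ must be followed by $y_{i+1}$, and $v_e$ must be preceded by $x_{i+1}$. We call $e$ {\em blocked}.

Thus one wire of each occurrence is blocked, and $Q$ goes from $y_{m+1}$ to $z_0$. After that it uses only the vertices $z_j$ and the vertices $u_e,v_e$ of unblocked wires. Give $z_j$ height $2j$, and give $u_e,v_e$ height $2j(e)-1$. Among these vertices, the only edges that increase height are those of the second bullet, and they increase it by one. So every slot has an unblocked entry and an unblocked exit, and the unblocked wires form a good set. This proves (2), and by \ref{good} it proves \ref{hard}.\bbox

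\noindent{\bf Proof of the second assertion of \ref{main}.}\ \ A disjoint union of paths with no induced $2P_3$ is an induced subgraph of some $P_6+dP_2$. By \ref{hard}, we may therefore assume that $H$ has a cycle or an induced $K_{1,3}$.

Take an arbitrary instance of the two paths problem. Replace each vertex by a directed path, attaching its edges to distinct vertices of the path, with all incoming edges before all outgoing edges. Each $s_i$ becomes the first vertex of its path, and each $t_i$ the last. Then subdivide every edge $|V(H)|+2$ times. This equivalent instance has maximum degree at most three and girth more than $|V(H)|$, which settles the case when $H$ has a cycle. Otherwise, for each vertex of degree three, add an edge between two of its in-neighbours or two of its out-neighbours. This destroys every induced $K_{1,3}$. A path using a new edge can be shortened to avoid it, so the answer is unchanged.\bbox

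\noindent{\bf Proof of \ref{chordal}.}\ \ Let $K$ consist of the following vertices, in this order:
\begin{itemize}
\item $x_1,x_1',\ldots,x_{m+1},x_{m+1}'$;
\item $z_0,\ldots,z_r$, and $z_{j-1/2}$ for each variable slot $j$, by decreasing subscript;
\item $y_{m+1},y_{m+1}',\ldots,y_1,y_1'$.
\end{itemize}
Again join each to all later ones, and reverse $z_0y_{m+1}$. For a wire $e$ with $i=i(e)$ and $j=j(e)$, write $y^e_h$ for $y_h$ if $j$ is a variable slot, and for $y'_h$ otherwise. Let $z^-_e$ be $z_{j-1}$ if $e$ is an entry, and $z_{j-1/2}$ if not. Let $z^+_e$ be $z_j$ if $e$ is an exit, and $z_{j-1/2}$ if not. Add a path $a_eu_ev_eb_e$ of new vertices, with edges
\begin{itemize}
\item from $y^e_i,x'_{i+1}$ to $a_e$, and from $a_e$ to $x'_i$;
\item from $y^e_i$ to $b_e$, and from $b_e$ to $y^e_{i+1},x_i$;
\item from $x_i,x_{i+1}$ to $v_e$, and from $v_e$ to $y^e_i,y^e_{i+1},z^+_e$;
\item from $x_i,x_{i+1},x'_i,x'_{i+1},z^-_e,z^+_e$ to $u_e$, and from $u_e$ to $y^e_i,y^e_{i+1}$.
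\end{itemize}
If we delete $a_e,b_e,v_e,u_e$ in turn, each is simplicial when deleted. So the underlying graph is chordal.

We ask for paths from $y_1$ to $z_r$, from $y_1'$ to $y'_{m+1}$, from $x_{m+1}$ to $x_1$, and from $x'_{m+1}$ to $x'_1$. Argue by induction on $i$ as before. The successors of $y_i,y_i'$ and the predecessors of $x_i,x_i'$ must be the four vertices $a_e,b_e$ with $i(e)=i$. For one of these two wires $e$, this forces the subpaths
$$y^e_ia_eu_ey^e_{i+1},\qquad y^{\bar e}_ib_{\bar e}y^{\bar e}_{i+1},\qquad x_{i+1}v_eb_ex_i,\qquad x'_{i+1}a_{\bar e}x'_i,$$
which block $e$. Either choice of $e$ is possible. The first path can then be continued from $z_0$ to $z_r$ exactly when every slot has an unblocked entry and an unblocked exit. By \ref{good}, this proves \ref{chordal}.\bbox

\section{Untangling large linkages}

We turn to the algorithm. The only rerouting we need is supplied by the next result. It is related to Thomassen's theorem~\cite{Tho} that highly connected tournaments are highly linked.

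\begin{thm}\label{link}
For all $k,t\ge1$ there exists $f$ with the following property. Let $\mathcal F_1,\ldots,\mathcal F_k$ be linkages, each with $f$ members, in a $P_t$-free digraph $G$. Then there is a linkage $(Q_1,\ldots,Q_k)$, using only vertices of $\mathcal F_1,\ldots,\mathcal F_k$, in which each $Q_i$ runs from the first vertex of a member of $\mathcal F_i$ to the last vertex of a member of $\mathcal F_i$.
\end{thm}
\Proof We regard members of different linkages as distinct. For a member $F$, let $u_0(F)$ be its first vertex. Let $u_p(F)$ be the last vertex of $F$ adjacent to or from $u_{p-1}(F)$, and continue until the end of $F$ is reached. These vertices induce a path in the underlying graph, so there are fewer than $t$ of them. We call them {\em marked}. Step $p$ of $F$ is {\em direct} if $u_{p-1}(F)u_p(F)$ is an edge. Otherwise the edge $u_p(F)u_{p-1}(F)$ and a subpath of $F$ form a directed cycle $C_p(F)$.

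By passing to subsets we may assume that each $\mathcal F_i$ has $g$ members, all with the same number of steps and the same direct steps, where $g$ is as large as we wish.

Obtain a set $V$ from $V(G)$ by replacing each marked vertex with one copy for each cycle $C_p(F)$ through it. There are at most $2k$ copies of any vertex. In $V$, the cycles arising from $\mathcal F_i$ are pairwise disjoint. Let $\sigma_i$ be the permutation of $V$ that moves one step along each of them and fixes everything else. The copy of $u_p(F)$ belonging to $C_p(F)$ is a {\em key} of $F$.

Let $\sigma$ be a permutation of $V$. A {\em fault} is an element $v$ with $\sigma(v)\notin\{\sigma_1(v),\ldots,\sigma_k(v)\}$. A member $F$ of $\mathcal F_i$ is {\em intact} if $\sigma$ agrees with $\sigma_i$ on its keys.

\claim{1}{For $1\le j\le k$ there exists $\delta>0$, depending only on $k,t$, such that for large $g$ some permutation has at most $2ktj$ faults and leaves at least $\delta g$ members of each of $\mathcal F_1,\ldots,\mathcal F_j$ intact.}

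For $j=1$ take $\sigma_1$. Let $\sigma,\delta$ work for $j-1$, and put $\phi=\sigma_j^{-1}\sigma$. List $V$ one cycle of $\phi$ at a time, each in cyclic order. Cut the list into $h=4kt^2$ intervals, each containing at most $g/(2kt)$ keys of members of $\mathcal F_j$. For each $i<j$, some $t$ intervals contain all the keys of at least $\delta g/h^t$ intact members of $\mathcal F_i$. Let $W$ be the union of these intervals over all $i<j$. At least $g/2$ members of $\mathcal F_j$ have no key in $W$.

Each interval has at most two elements that $\phi$ maps out of it, so at most $2kt$ elements $v\in W$ have $\phi(v)\notin W$. Use $\sigma$ on the other elements of $W$, and use $\sigma_j$ outside $W$. This map is injective, because $\sigma=\sigma_j\phi$. Extend it arbitrarily to a permutation. The extension adds at most $2kt$ faults and spoils at most $2kt$ members. This proves (1).

\medskip
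Take $\sigma,\delta$ as in (1) for $j=k$. Fix $i$ and a step $p$ that is not direct for $\mathcal F_i$. Cut the cycles of $\sigma$ immediately after the step-$p$ key of each intact member of $\mathcal F_i$. This gives pairwise disjoint {\em segments}, each from a copy of some $u_{p-1}(F)$ to a copy of some $u_p(F')$, and $F\mapsto F'$ permutes the intact members of $\mathcal F_i$. For a direct step, use the edges $u_{p-1}(F)u_p(F)$ of the intact members instead.

Concatenating over $p$ gives at least $\delta g$ {\em routes} for $\mathcal F_i$, and each segment lies in just one of them. At most $2k^2t^2$ of these routes contain a fault; discard those. Each remaining route yields a walk of $G$ from the first vertex of a member of $\mathcal F_i$ to the last vertex of a member of $\mathcal F_i$.

If two segments meet, one contains the first element of the other. So if two of these walks meet, they meet in a marked vertex. There are at most $ktg$ marked vertices, and each is on at most $k(2k+1)t$ walks. Hence only $O(g)$ pairs of walks meet, while each $\mathcal F_i$ has $\delta g-O(1)$ walks. For large $g$, a random choice of one walk for each $i$ is pairwise disjoint with positive probability. This proves \ref{link}.\bbox

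\section{Cuts and their histories}

From now on $d,k\ge1$ are fixed, and ``bounded'' means bounded by a function of $d,k$. Let $G$ be $(P_4+dP_2)$-free; in particular $G$ is $P_{3d+4}$-free. Let $L=(L_1,\ldots,L_k)$ be a linkage with as few vertices as possible for its ends. We also write $L$ for the union of its members.

An {\em interval} is a subpath of $L$, or its vertex set. We often use that an edge between nonconsecutive vertices of an interval is directed from the later vertex to the earlier.

We need to record short detours outside $L$. Let $O$ consist of two copies $v',v''$ of each $v\in V(G)\setminus V(L)$. Define a digraph $D$ on $V(L)\cup O$ by giving it, for each edge $uv$ of $G$:
\begin{itemize}
\item $uv$, if $u,v\in V(L)$, and $u'v''$, if $u,v\notin V(L)$;
\item $uv'$, if only $u$ is in $V(L)$, and $u'v,u''v$, if only $v$ is in $V(L)$.
\end{itemize}
Paths of $D$ project to walks of $G$, and have no three consecutive vertices in $O$. A {\em jump} is a path of $D$ of positive length with all internal vertices in $O$. Every path of $G$ of length one, two or three that meets $V(L)$ just in its ends is the projection of a jump.

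\begin{thm}\label{key}
There is a bounded $c_1$ with the following property. Divide each $L_i$ into consecutive intervals $Q_i,J_i,R_i$, possibly empty, and suppose that $M=J_1\cup\cdots\cup J_k$ is nonempty. Then for some $i$ with $J_i\ne\emptyset$, there is a set of fewer than $c_1$ vertices meeting every path of $D$ from $Q_i$ to $R_i$ with interior in $M\cup O$.
\end{thm}
\Proof Take $f$ from \ref{link} for $k(5k+1)$ linkages and $t=3d+4$, and let $c_1=2(5k+1)f+2$. Suppose that for each $i$ with $J_i\ne\emptyset$ there is no such set. By Menger's theorem, there are then $c_1$ disjoint such paths for each of these $i$.

A path that avoids $M$ is a jump, and by the minimality of $L$ it starts at one of the last two vertices of $Q_i$. Discard the at most two such paths. A path with $h\ge1$ vertices in $M$ has at most $2(h+1)\le4h$ vertices in $O$. So the interiors of the remaining paths project into a set $W_i$ of at most $5|M|$ vertices, with $W_i\cap V(L)\subseteq M$, and no vertex is used by more than two of them. By Menger's theorem again, $G[W_i]$ contains $(5k+1)f$ disjoint paths from out-neighbours of $Q_i$ to in-neighbours of $R_i$.

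Divide these into $5k+1$ linkages with $f$ members each, and apply \ref{link} to all these linkages, for all $i$ at once. We obtain $5k+1$ pairwise disjoint systems of paths inside $\bigcup W_i$. Each system contains, for every $i$ with $J_i\ne\emptyset$, a path from an out-neighbour of $Q_i$ to an in-neighbour of $R_i$. Since $|\bigcup W_i|\le5k|M|$, some system has fewer than $|M|$ vertices. Using it in place of $M$ contradicts the minimality of $L$. This proves \ref{key}.\bbox

We fix the following bounded numbers:
$$c_0=2kc_1+2k+1,\qquad c_2=3c_0+2k,\qquad q=2d(2c_2+1)+1,$$
$$c=2(q+1)c_0,\qquad \rho=8c+1.$$

A {\em cut} is a partition $C=(A,X,B,Z)$ of $V(D)$, with parts possibly empty, such that
\begin{itemize}
\item no jump of $D\setminus Z$ goes from $A$ to $X$, or from $X$ to $B$; and
\item no edge of $L$ goes from $A$ to $B$.
\end{itemize}
Its {\em middle} is $X$, and its {\em order} is $|Z|$. There may be other edges from $A$ to $B$. Each component of $L\setminus Z$ passes through $B$, $X$, $A$ in that order, possibly omitting some of them. Thus $L$ meets each of $A,X,B$ in at most $k+|Z|$ intervals. Also, a jump of $D\setminus Z$ with both ends in $X$ lies in $X$.

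A set $Y$ is {\em convex} in a digraph $F$ if every walk of $F$ with both ends in $Y$ lies in $Y$.

\begin{thm}\label{cutops}
Let $C=(A,X,B,Z)$ be a cut.
\begin{itemize}
\item If $Z\subseteq Z'$, and $Y\subseteq X\setminus Z'$ is convex in $D[X]\setminus Z'$, there is a cut of order $|Z'|$ with middle $Y$.
\item If $C'=(A',X',B',Z')$ is a cut, then so is
$$C\wedge C'=(A'\cup(A\cap X'),\ X\cap X',\ B'\cup(B\cap X'),\ Z'\cup(Z\cap X')).$$
\end{itemize}
\end{thm}
\Proof For the first, remove $Z'$ from $A,X,B$. Add to $B$ the vertices of $X\setminus(Y\cup Z')$ that have a path to $Y$ in $D[X]\setminus Z'$, and add the others to $A$. The result is a cut, since jumps between vertices of $X$ that avoid $Z$ stay in $X$.

For the second, a forbidden jump or edge with an end outside $X'$ is forbidden by $C'$. One with both ends in $X'$ lies in $X'$, and so avoids $Z$ and is forbidden by $C$.\bbox

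Divide each $L_i$ into intervals called {\em cells}, working from its first vertex, and ending each cell as soon as it contains an induced $P_4$ or $L_i$ ends. A cell is {\em full} if it contains an induced $P_4$. Only the last cell of $L_i$ can fail to be full, and every cell becomes $P_4$-free when its last vertex is deleted.

A cut is {\em admissible} if it is the last term of a sequence $C_0,\ldots,C_\ell$ of cuts of order at most $2c$, with middles $X_0=V(D),X_1,\ldots,X_\ell$, such that
\begin{itemize}
\item for $0\le\theta<\ell$ there is a set $Z'$ with $|Z'|\le2c$ such that $X_{\theta+1}$ is convex in $D[X_\theta]\setminus Z'$; and
\item for $0\le\theta\le\ell$, the set $(V(L)\cap X_\ell)\setminus X_\theta$ meets at most $c$ cells.
\end{itemize}
We call the sequence a {\em history} of the cut. Its purpose is to limit the edges from $A$ to $B$.

\begin{thm}\label{history}
Let $X$ be the middle of an admissible cut, and let $U=V(L)\cap X$. There do not exist pairwise disjoint paths $F_1,\ldots,F_\rho$ of $D$, and pairwise disjoint jumps $F'_1,\ldots,F'_\rho$, such that
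\begin{itemize}
\item $F_j$ runs from $U$ to a vertex $\alpha_j\notin X$, and all its edges after the first are edges of $L$;
\item $F'_j$ runs from a vertex $\beta_j\notin X$ to $U$;
\item the first vertices of $F_1,\ldots,F_\rho$ are in different cells, and so are the last vertices of $F'_1,\ldots,F'_\rho$; and
\item $\alpha_i\beta_j$ is an edge for all $i,j$.
\end{itemize}
\end{thm}
\Proof Suppose they exist, and let $C_\theta=(A_\theta,X_\theta,B_\theta,Z_\theta)$ $(0\le\theta\le\ell)$ be a history. Call one of the paths {\em $\theta$-clean} if it avoids $Z_\theta$ and its end in $U$ belongs to $X_\theta$. At most $3c$ paths of each kind are not $\theta$-clean. We show by induction that all $\theta$-clean paths lie in $X_\theta$. For $\theta=\ell$ this is a contradiction.

The case $\theta=0$ is trivial. Assume the assertion for $\theta$, and let $Z'$ be as in the definition of a history. Since $\rho>8c$, we may choose $F_i,F'_j$ that are $\theta$-clean and $(\theta+1)$-clean and avoid $Z'$. With the edge $\alpha_i\beta_j$ they form a walk of $D[X_\theta]\setminus Z'$ with both ends in $X_{\theta+1}$. So $\alpha_i,\beta_j\in X_{\theta+1}$.

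A $(\theta+1)$-clean path $F_h$ that left $X_{\theta+1}$ would enter $A_{\theta+1}$ and stay there. This is impossible, because $\alpha_h\beta_j$ is an edge. If $F'_h$ is $(\theta+1)$-clean, then $\beta_h\notin A_{\theta+1}$ since $F_h'$ is a jump, and $\beta_h\notin B_{\theta+1}$ since $\alpha_i\beta_h$ is an edge. So both ends of $F'_h$ are in $X_{\theta+1}$, and hence so is all of it. This proves \ref{history}.\bbox

\section{Domination and containers}

For $X\subseteq V(G)$, let $N^+(X)$ be the set of vertices with an in-neighbour in $X$, and $N^-(X)$ the set with an out-neighbour in $X$. A set has {\em complexity at most $m$} if it occurs in a list of at most $m$ sets, each of which is a singleton, or the union of two earlier terms, or the complement, $N^+$ or $N^-$ of an earlier term. A set of bounded complexity is {\em definable}. In this section we show that the part of $L$ in the middle of an admissible cut can be picked out by a definable set.

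Let $R$ be an interval, divided into subintervals called {\em pieces}. For $S\subseteq V(R)$, let $K(S)$ be the set of vertices of $G$ that have in-neighbours in $S$ in at least $\rho$ different pieces. This set is definable when $|S|$ is bounded, and it grows with $S$. ``Almost all'' edges of $R$ means all except those meeting a bounded number of pieces.

\begin{thm}\label{guard}
For each of the following there is a set $S\subseteq V(R)$ of bounded size such that the statement holds for almost all edges $uv$ of $R$.
\begin{itemize}
\item[{\rm(a)}] Given an induced $P_4$, say $F$, in $G$: if $\{u,v\}$ is anticomplete to $F$, then $u$ or $v$ is in $K(S)$.
\item[{\rm(b)}] Given $2\rho$ induced copies of $P_4$ in $G[V(R)]$, no two meeting the same piece: if $uv$ precedes them all, then $u$ or $v$ is in $K(S)$.
\item[{\rm(c)}] One of $u,v$ is in $K(S)$, or $u$ has an in-neighbour in $S\cup(K(S)\cap V(R))$.
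\end{itemize}
\end{thm}
\Proof For (a), start with $S=\emptyset$, and examine the edges of $R$ anticomplete to $F$ from last to first. Choose an edge, and add its ends to $S$, if neither end is in $K(S)$ or in a piece meeting $S$. Each chosen edge has a neighbour in at most $2\rho-1$ of the edges chosen before it. So the chosen edges can be divided into $2\rho$ induced matchings. Each has fewer than $d$ edges, since it is anticomplete to $F$. Thus $|S|$ is bounded, and (a) follows.

For (b), apply (a) to each of the $2\rho$ copies. Let $S$ be the union of the resulting sets and the vertex sets of the copies. An edge that is anticomplete to none of the copies has an end with neighbours in $\rho$ of them. If the edge precedes the copies, that end is in $K(S)$, unless it immediately precedes one of them.

For (c), suppose first that $G[V(R)]$ is $P_4$-free. We may assume there are more than $2\rho$ pieces. Let $S_0$ contain one vertex from each of the last $2\rho$ pieces. Let $R'$ be the part of $R$ before these pieces, without its last vertex.

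For $u\in V(R')$, the part of $R$ from $u$ onwards induces a connected $P_4$-free graph. By Seinsche's theorem~\cite{Sei}, it can be partitioned into nonempty sets $V_1,V_2$ such that each vertex of $V_1$ is adjacent to each vertex of $V_2$. We may assume $|V_1\cap S_0|\ge\rho$, and then $V_2\cap V(R')\subseteq K(S_0)$. If $V_2$ meets $R'$, it follows that (c) holds for the edge $uv$ of $R$.

If there is a vertex $u$ for which $V_2$ does not meet $R'$, take the first, and add a vertex $y$ of the corresponding $V_2$ to $S_0$. Every vertex of $R'$ from $u$ onwards, except possibly the last, is an out-neighbour of $y$. This proves (c) when $G[V(R)]$ is $P_4$-free.

In general, remove from the end of $R$ the shortest union of pieces that contains an induced $P_4$. Repeat this $2\rho$ times, or until what remains is $P_4$-free. Each removed part is $P_4$-free once its first piece is deleted. What remains is $P_4$-free, or is covered by (b). The union of the sets obtained for these parts satisfies (c). This proves \ref{guard}.\bbox

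Using one-vertex pieces in (c), and adding the exceptional vertices to $S$, we deduce:

\begin{thm}\label{radius}
Every interval $R$ includes a set $S$ of bounded size such that each vertex of $R$ can be reached from $S$ by a path of $G[V(R)]$ of length at most three.
\end{thm}

Both results have mirror images, obtained by reversing all edges.

\begin{thm}\label{container}
If $X$ is the middle of an admissible cut, there is a definable set whose intersection with $V(L)$ is $V(L)\cap X$.
\end{thm}
\Proof Let the cut be $(A_0,X,B_0,Z)$, and let $A,U,B$ be the intersections of $A_0,X,B_0$ with $V(L)$. Delete from $G$ the projections of the vertices in $Z$. In this proof all sets and walks are taken in what remains. From the definition of a cut:

\claim{1}{Every walk of length at most three from $A$ to $U$ meets $B$, and every walk of length at most three from $U$ to $B$ meets $A$.}

In particular, no edge goes from $A$ to $U$ or from $U$ to $B$. A {\em container} for a subset of $U$ is a definable set that includes it and is disjoint from $A\cup B$. It suffices to find a container for each of the boundedly many components of $L[U]$.

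\claim{2}{The part of $U$ in any one cell has a container.}

It suffices to treat a $P_4$-free interval $I\subseteq U$ with at least two vertices. Partition it into nonempty sets $V_1,V_2$ as in the proof of \ref{guard}, with its last vertex $y$ in $V_1$. Let $x$ be the last vertex of $V_2$. Apart from $x$ and its two neighbours on $I$, the interval $I$ consists of an interval in $N^+(\{x,y\})$ and an interval $R$ in $N^-(\{x\})$.

Take $S$ for $R$ as in \ref{radius}, and consider the ends of all walks of length at most three that start in $S$ and lie in $N^-(\{x\})$. These walks avoid $A$, and so by (1) they avoid $B$. Their ends therefore form a container for $R$. The other interval is treated by the mirror image of this argument. This proves (2).

\medskip
Let $I$ be a component of $L[U]$, and take its intersections with the cells as its pieces. By (2) we may assume there are more than $4\rho+2$ pieces. All but the first and last are full cells. For $S_I\subseteq V(I)$, let $K^+=K(S_I)$, and let $K^-$ be the set of vertices with out-neighbours in $S_I$ in at least $\rho$ pieces. By \ref{guard}(b) and its mirror image, we can choose $S_I$ of bounded size so that almost all edges of $I$ have an end in $K^+$ and an end in $K^-$. Note that $K^+\cap B=\emptyset$ and $K^-\cap A=\emptyset$.

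\claim{3}{There is a definable set $Y$ that includes $K^+\cap A$ and meets $I$ in only a bounded number of cells.}

Let $F$ be an induced $P_4$ in the second piece of $I$. Then $N^+(V(F))$ meets $I$ only in its first three pieces; we include it in $Y$.

Consider a component of $L[A]$ that meets $K^+$, and let $J$ be its part from its first vertex in $K^+$ onwards. Divide $J$ into pieces, starting a new piece at each vertex of $K^+$. Choose $S\subseteq V(J)$ of bounded size satisfying \ref{guard}(a) for $F$ and \ref{guard}(c). Let $K=K(S)$, with respect to the pieces of $J$.

An {\em escape} is a path from $K\cap B$ to $U$ that has length one, or has length two and its internal vertex outside $V(L)$. Take a maximal set of pairwise disjoint escapes ending in different cells. We claim it has fewer than $\rho2^{|S|}$ members.

If not, some $\rho$ of them have first vertices $\beta_1,\ldots,\beta_\rho$ with common in-neighbours $\alpha_1,\ldots,\alpha_\rho\in S$ in different pieces of $J$. The first vertex of the piece containing $\alpha_j$ is in $K^+$, and so has in-neighbours in $U$ in $\rho$ different cells. We can therefore choose such in-neighbours in different cells for $j=1,\ldots,\rho$, and follow $J$ to $\alpha_j$. This gives paths $F_1,\ldots,F_\rho$ contrary to \ref{history}, and proves the claim.

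Let $E$ consist of the vertices of the chosen escapes, together with the containers from (2) for the cells in which they end. Then $E$ is definable and disjoint from $A$, and every escape meets $E$. Let $Y_J$ be the set of last vertices of walks that avoid $E$ and have one of the forms
$$y,\qquad yw,\qquad ypw,\qquad\mbox{where $y\in S\cup K$ and $p\in N^+(V(F))$.}$$

Suppose that such a walk ends in $U$. We have $p\notin B$, and $p\notin A$ since $pw$ is an edge. Also, $y$ is in $S$ or has an in-neighbour in $S$. So (1) implies that $y\in B$, and hence $y\in K$. But then the walk, or its first edge, is an escape avoiding $E$. This is impossible, and so $Y_J\cap U=\emptyset$.

Now let $w$ be a vertex of $J$ in $K^+\setminus N^+(V(F))$, with predecessor $p$ on $J$. For all but boundedly many such $w$, both (a) and (c) of \ref{guard} apply to $pw$, since each piece has only one vertex in $K^+$. If $p\notin N^+(V(F))$, then $\{p,w\}$ is anticomplete to $F$, because no edge goes from $A$ to $U$; and so $w\in Y_J$ by (a). If $p\in N^+(V(F))$, then $w\in Y_J$ by (c).

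Add to $Y$ the sets $Y_J$ for all $J$, and the boundedly many vertices of $K^+\cap A$ that remain. This proves (3).

\medskip
Define $X_1=K^+\cap K^-$ and $X_2=N^+(X_1)\cap N^-(X_1)$. Let $X_3$ be the set of ends of edges from $K^+\setminus Y$ to $K^-$. Certainly $X_1$ is disjoint from $A\cup B$, and so by (1) is $X_2$. If $ww'$ is an edge from $K^+\setminus Y$ to $K^-$, then $w\notin A\cup B$ and $w'\notin A$. Since $w$ has an in-neighbour in $U$, (1) implies that $w'\notin B$. So $X_3$ is also disjoint from $A\cup B$.

Outside a bounded number of cells, each vertex $v$ of $I$ is incident with two edges of $I$ that avoid $Y$ and each have an end in $K^+$ and an end in $K^-$. If $v$ is in both of $K^+,K^-$, then $v\in X_1$. If it is in neither, then $v\in X_2$. If it is in just one, then $v\in X_3$. With (2), this gives a container for $I$, and proves \ref{container}.\bbox

\section{Taking a minimum linkage apart}

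A subset of $V(L)$ is {\em simple} if it equals $V(L)\cap(X\setminus X')$, where $X$ is the middle of an admissible cut, and $X'$ is either empty or the middle of an admissible cut. A simple set is a union of at most $p=2k+4c$ intervals. By \ref{container}, there is a bounded $m$ such that every simple set is the intersection of $V(L)$ with a set of complexity at most $m$. Let $N=p(p(2q+2)+c_0)$.

\begin{thm}\label{apart}
Let $\mathcal K$ be a set of intervals that contains all one-vertex intervals and is closed under taking subintervals. Suppose that whenever a simple set $U$ is the union of at most $N$ members of $\mathcal K$, every component of $L[U]$ belongs to $\mathcal K$. Then $L_1,\ldots,L_k\in\mathcal K$.
\end{thm}
\Proof Call $U\subseteq V(L)$ {\em small} if every component of $L[U]$ belongs to $\mathcal K$. Subsets of small sets are small, and the choice of $N$ gives:

\claim{1}{A simple set is small if it can be covered by $c_0$ vertices and $2q+2$ small sets, each a union of at most $p$ intervals.}

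Let $C=(A,X,B,Z)$ be an admissible cut of order at most $c$. We prove that $U=V(L)\cap X$ is small, by induction on $|U|$. The cut with middle $V(D)$ then gives the theorem. We may assume that $U$ has a vertex $u$. Call a set {\em big} if it contains more than $c/2$ vertices of $Z$. Any two big sets meet.

\claim{2}{There are sets $M_0,\ldots,M_\ell$ and $Z_0,\ldots,Z_\ell$, and cuts $C_\theta=(A_\theta,X_\theta,B_\theta,Z_\theta)$ for $0\le\theta<\ell$, with the following properties, where $D_\theta=D[M_\theta\cup O]\setminus Z_\theta$.
\begin{itemize}
\item $M_0=V(L)$, $Z_0=\emptyset$ and $X_0=V(D)$.
\item For $\theta\ge1$, $M_\theta\subseteq M_{\theta-1}\subseteq M_\theta\cup Z_\theta$; $M_\theta$ meets each $L_i$ in an interval, possibly empty; $u\in Z_\theta$; and $|Z_\theta|\le c_0$.
\item For $1\le\theta<\ell$, $X_\theta$ is a big strong component of $D_\theta$, and a vertex of $D_\theta$ is in $X_\theta\cup B_\theta$ if and only if it has a path to $X_\theta$ in $D_\theta$.
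\item $D_\ell$ has no big strong component.
\end{itemize}}

We maintain a division of each $L_i$ into $Q_i,J_i,R_i$ as in \ref{key}, with $M=\bigcup J_i$, and sets $Z_i^+,Z_i^-$ of at most $c_1$ vertices each. They will satisfy:
\begin{itemize}
\item no path of $D[Q_i\cup M\cup O]\setminus Z_i^+$ goes from $Q_i$ to a big strong component of $D[M\cup O]\setminus Z_i^+$;
\item no path of $D[R_i\cup M\cup O]\setminus Z_i^-$ goes to $R_i$ from a big strong component of $D[M\cup O]\setminus Z_i^-$.
\end{itemize}
These conditions persist when $M$ shrinks, because each new big component is contained in the corresponding old one. At time $\theta=1$, all of $Q_i,R_i,Z_i^+,Z_i^-$ are empty.

At time $\theta$, let $M_\theta=M$. Let $Z_\theta$ consist of $u$, all the sets $Z_i^+,Z_i^-$, the last vertex of each nonempty $Q_i$, and the first vertex of each nonempty $R_i$. If $D_\theta$ has no big strong component, we stop.

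Otherwise let $X_\theta$ be that component. Let $B_\theta$ consist of the vertices of $\bigcup R_i$ not in $Z_\theta$, and the vertices of $D_\theta\setminus X_\theta$ that have a path to $X_\theta$ in $D_\theta$. Let $A_\theta$ consist of all other vertices outside $X_\theta\cup Z_\theta$. The two conditions above imply that $C_\theta$ is a cut.

Since $D[O]$ is acyclic and no single vertex is big, $M\ne\emptyset$. Take $i$ and a set $Z^*$ as in \ref{key}. After deleting $Z^*$, there cannot be both a path from $Q_i$ to a big strong component of $D[M\cup O]\setminus Z^*$ and a path from it to $R_i$, with interiors in $M\cup O$. If there is no path of the first kind, move the first vertex $v$ of $J_i$ to $Q_i$, and replace $Z_i^+$ by $Z^*\cup\{v\}$. Otherwise move the last vertex $v$ of $J_i$ to $R_i$, and replace $Z_i^-$ by $Z^*\cup\{v\}$. The two conditions are preserved, and $M$ has shrunk. This proves (2).

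\medskip
The sets $X_\theta$ need not be nested. The next claim repairs this, up to a bounded number of cells.

\claim{3}{For each $\theta<\ell$ there is a set $\Theta\subseteq\{0,\ldots,\theta\}$ with $\theta\in\Theta$ and $|\Theta|\le q$ such that, writing $Y_\theta=\bigcap_{\eta\in\Theta}X_\eta$, the set $(V(L)\cap Y_\theta)\setminus X_\eta$ meets at most $c$ cells for every $\eta\le\theta$.}

Say that $\eta$ {\em splits} a cell if the cell is included in none of $A_\eta,X_\eta,B_\eta$. Each $\eta$ splits at most $c_0+2(k+c_0)=c_2$ cells.

Consider the full cells that are included in $M_\theta$, and in $A_\eta$ for some $\eta\le\theta$. Choose $\Theta_A\subseteq\{1,\ldots,\theta\}$ minimal such that each of them is included in $A_\eta$ for some $\eta\in\Theta_A$. By minimality, for each $\eta\in\Theta_A$ one of these cells, say $I_\eta$, is included in $A_\eta$ but not in $A_\zeta$ for any other $\zeta\in\Theta_A$.

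Let $\eta,\zeta\in\Theta_A$ be distinct, and suppose $\eta$ does not split $I_\zeta$. Then both cells lie in $D_\eta$, with $I_\eta\subseteq A_\eta$ and $I_\zeta\subseteq X_\eta\cup B_\eta$. So no edge goes from $I_\eta$ to $I_\zeta$. The relation ``$\eta$ splits $I_\zeta$'' has out-degree at most $c_2$. Hence at least $|\Theta_A|/(2c_2+1)$ of the cells $I_\eta$ are pairwise anticomplete. They are full, and $G$ is $(P_4+dP_2)$-free, so $|\Theta_A|\le d(2c_2+1)$.

Define $\Theta_B$ in the same way using the sets $B_\eta$. It satisfies the same bound, because no edge of $D_\eta$ goes from $A_\eta\cup X_\eta$ to $B_\eta$. Let $\Theta=\Theta_A\cup\Theta_B\cup\{\theta\}$. A cell that meets $Y_\theta\setminus X_\eta$ is split by $\eta$, or is not full, or meets $M_\theta$ without being included in it. There are at most $c_2+3k\le c$ such cells. This proves (3).

\claim{4}{Let $\theta<\ell$. Let $S$ be $V(D)$, or a union of strong components of $D_{\theta+1}$ that are consecutive in a topological order. Then $X\cap Y_\theta\cap S$ is the middle of an admissible cut of order at most $c/2+|Z\cap S|$.}

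Let $Z'$ be the union of the sets $Z_\eta$ $(\eta\in\Theta)$, together with $Z_{\theta+1}$ if $S\ne V(D)$. Thus $|Z'|\le(q+1)c_0=c/2$. The digraph $D[X_\theta]\setminus Z'$ is contained in $D_\eta$ for each $\eta\in\Theta$, and in $D_{\theta+1}$ if $S\ne V(D)$. So $Y_\theta\cap S$ is convex in it. By \ref{cutops} there is a cut $C'$ with middle $Y_\theta\cap S$ and order at most $c/2$, and $C\wedge C'$ has the required middle and order.

Append $C\wedge C_1,\ldots,C\wedge C_\theta,C\wedge C'$ to a history of $C$. All these cuts have order at most $2c$. The convexity condition holds at the last step by the above, and at the other new steps because $D[X_\eta]\setminus Z_{\eta+1}$ is contained in $D_{\eta+1}$. The condition on cells holds for the old terms because the new middle is a subset of $X$, and for the new terms by (3). This proves (4).

\claim{5}{If $S$ is a union of consecutive strong components of $D_{\theta+1}$, none of them big, then $U\cap Y_\theta\cap S$ is small.}

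If $S$ is a single component, the cut in (4) has order at most $c$ and its middle does not contain $u$. So the inductive hypothesis on $|U|$ applies. In general the set is simple by (4), and we add one component at a time, using (1). This proves (5).

\medskip
Put $X_\ell=Y_\ell=\emptyset$. We show by induction on $\theta$ that $U\setminus X_\theta$ is small. This is trivial for $\theta=0$, and for $\theta=\ell$ it is what we want.

Assume it for $0,\ldots,\theta$. Then $U\setminus Y_\theta$ is covered by at most $q$ small sets $U\setminus X_\eta$. The set $(U\cap Y_\theta)\setminus X_{\theta+1}$ is covered by $Z_{\theta+1}$ and at most two small sets as in (5), corresponding to the components before and after $X_{\theta+1}$. This gives a cover of $U\setminus X_{\theta+1}$. Adding at most $q-1$ of the sets $U\setminus X_\eta$ $(\eta\le\theta)$ gives a cover of $U\setminus Y_{\theta+1}$. Each small set used is a union of at most $p$ intervals.

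Now $U\setminus Y_{\theta+1}$ is simple: by (4) if $\theta+1<\ell$, and because it equals $U$ otherwise. So it is small by (1), and hence so is its subset $U\setminus X_{\theta+1}$. This proves \ref{apart}.\bbox

\section{The algorithm}

\noindent{\bf Proof of \ref{alg}.}\ \ Let $n=|V(G)|$, and number the edges of $G$ as $e_1,e_2,\ldots$. Compare linkages with the same ends first by their number of vertices, and then by the sum of $2^i$ over their edges $e_i$. This is a linear order.

Let $m,N$ be as in the previous section; they depend only on $d,k$. We may assume $m\ge3$, so that $V(G)$ has complexity at most $m$. There are only polynomially many sets of complexity at most $m$, and we can list them in polynomial time.

We keep a table with one entry for each such set $X$ and each sequence $\tau$ of at most $N$ pairs of vertices. An entry is either blank or a linkage in $G[X]$ with ends $\tau$. Initially all entries are blank. A path is {\em available} if it has one vertex, or is a subpath of a member of some entry. Perform the following round $n^2+1$ times.
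\begin{itemize}
\item List all linkages that can be made from at most $N$ disjoint available paths by joining some of them end to end with edges of $G$.
\item Replace each entry $(X,\tau)$ by the least linkage among its present value and the listed linkages that lie in $G[X]$ and have ends $\tau$.
\end{itemize}
Finally, output the entry for $V(G)$ and $((s_1,t_1),\ldots,(s_k,t_k))$. This takes polynomial time, and any linkage output has the required ends.

Suppose that a linkage with these ends exists, and let $L$ be the least. For any $X$, the components of $L[V(L)\cap X]$ form the least linkage in $G[X]$ with their ends; otherwise we could substitute a lesser one into $L$. Call an entry {\em final} if it has this form. A final entry never changes.

Let $\mathcal K_j$ consist of the one-vertex intervals of $L$, and the subpaths of members of the entries that are final after $j$ rounds. Suppose a simple set $U$ is the union of at most $N$ members of $\mathcal K_j$. We may take these to be disjoint. Also $U=V(L)\cap X$ for some $X$ of complexity at most $m$. So the corresponding entry is final after the next round, and every component of $L[U]$ belongs to $\mathcal K_{j+1}$.

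The sets $\mathcal K_j$ increase with $j$, and $L$ has at most $n^2$ intervals. Hence $\mathcal K_j=\mathcal K_{j+1}$ for some $j\le n^2$. By \ref{apart}, $L_1,\ldots,L_k\in\mathcal K_j$. So $L$ is listed in round $j+1$, and is the output. This proves \ref{alg}, and completes the proof of \ref{main}.\bbox

\end{document}
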